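\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\while}{\texttt{while}\ }
\newcommand{\Do}{\ \texttt{do}\ }
\newcommand{\true}{\mathsf{T}}
\newcommand{\false}{\mathsf{F}}
\newcommand{\North}{\mathsf{N}}
\newcommand{\East}{\mathsf{E}}
\newcommand{\Diag}{\mathsf{D}}
\newcommand{\pA}{\mathsf{A}}
\newcommand{\pB}{\mathsf{B}}
\newcommand{\Square}{\mathsf{square}}
\newcommand{\Tile}{\mathsf{tile}}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\fix}{\mathtt{fix}}
\newcommand{\Skip}{\mathtt{skip}}
\newcommand{\step}[1]{\xrightarrow{#1}}

\begin{document}

\title{Two triangles make program equivalence highly undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Goldblatt and Jackson that a propositional dynamic logic of well-structured programs has a $\Pi^1_1$-hard validity problem as soon as it can say that a program is equivalent to \texttt{skip}, whether or not atomic programs are deterministic. Their construction of a grid is replaced by two assertions, each closing a triangle, and one induction along a row. The same argument shows that validity over finite models is not recursively enumerable. A small variation needs only two atomic programs and a single equivalence with \texttt{skip}.
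\end{abstract}

\maketitle

\section{Introduction}
Logics of programs tend to remain decidable for as long as they are unable to describe a grid. Strict deterministic propositional dynamic logic (\textsf{SDPDL}), in which atomic programs are partial functions and union and $^*$ give way to \texttt{if-then-else} and \texttt{while-do}, is \texttt{PSPACE}-complete \cite{HR}. Ordinary \textsf{PDL} stays decidable when program intersection is added \cite{dan}. But determinism and intersection together can say that going north and then east agrees with going east and then north, and Harel \cite{har} used this to show that deterministic \textsf{PDL} with intersection has a $\Pi^1_1$-hard validity problem.

Harel's argument reaches the points of the grid by iterating a union, so it does not apply to \textsf{SDPDL} with intersection (\textsf{SDIPDL}). That case was settled by Goldblatt and Jackson \cite{GJ}, who proved much more: neither determinism nor intersection is needed, provided the logic has the proposition $\fix(p)$, saying that $p$ is equivalent to $\Skip$ at the current point. Their proof uses four atomic programs, one for each compass direction, and describes a square by ten instances of $\fix$. The grid is grown outward from a staircase along the diagonal, by clockwise squares on one side and anticlockwise squares on the other, with a converse maintained for every edge. They remark that a simpler encoding is available if the equivalence of two arbitrary programs can be expressed, but that is a stronger assumption. Nakamura \cite{nak} has since adapted their reduction to prove $\Pi^0_1$-completeness for a fragment of \textsf{SDIPDL} without nested modalities, even with two atomic programs. We know of no other proof of the $\Pi^1_1$ theorem.

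In this note we prove the theorem in full, describing a square by
\[
\fix(\North\comp\East\comp\Diag)\wedge\fix(\Diag\comp\East\comp\North),
\]
where $\Diag$ steps back along the diagonal. The point is that the grid does not have to be grown at all. We choose a first column, and then choose the rows independently of one another. Whatever choices are made, the two triangles force the vertical edges to be present already: the first turns a vertical edge into a diagonal edge, and the second turns that diagonal edge into the next vertical edge. There are no converses to maintain, and nondeterminism needs no separate treatment.

The reduction from recurring tilings is Harel's method. From \cite{GJ} we take the simulation of $^*$ by \texttt{while-do}, the prefix $[\North^*][\East^*]$, the idea of closing paths with $\fix$, and the deduction of the corollaries and of the result on finite models. Diagonal edges are also a familiar device in encodings of grids. Our contribution is the pair of triangles and the induction in Lemma~\ref{lem}, together with the variation at the end of the note. The only results we assume are the two classical facts on tilings in Section~\ref{sec:tilings}.

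\section{Program constructions}\label{sec:programs}
A \emph{relational model} is a set of points, with a binary relation for each atomic program and a truth set for each atomic proposition. It is \emph{deterministic} if these relations are partial functions. We write $a\step{p}b$, and call $b$ a \emph{$p$-successor} of $a$, when the program $p$ relates $a$ to $b$. Composition $p\comp q$ and the modal operators $[p]$ and $\langle p\rangle$ have their usual meanings, and $\Skip$ is the identity relation. For any proposition $\alpha$, the program $\while\alpha\Do p$ relates $a$ to $b$ when some path of zero or more $p$-steps leads from $a$ to $b$, with $\alpha$ false at its last point and true at all earlier ones.

The proposition $\fix(p)$ has truth set
\[
\{a\mid a\text{ is the one and only $p$-successor of }a\}.
\]
Thus if $\fix(p\comp q\comp r)$ is true at $a$, then $a$ has a $p$-successor, and every path $a\step{p}\cdot\step{q}\cdot\step{r}a'$ has $a'=a$. This is all that we shall need to extract from it.

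As in \cite{GJ}, we use $^*$ only in the abbreviations
\[
[p^*]\alpha:=[\while\alpha\Do p]\false,\qquad
\langle p^*\rangle\alpha:=\neg[p^*]\neg\alpha.
\]
These have the expected meanings in every model. Indeed, if a $p$-path from $a$ meets a point where $\alpha$ fails, then the loop can halt at the first such point on the path; and if no $p$-path does, the loop cannot halt.

\section{Tilings}\label{sec:tilings}
A \emph{tile set} is a finite set $\mathcal{T}=\{T_0,\dots,T_{k-1}\}$ with two binary relations $\sim_h$ and $\sim_v$. A \emph{tiling} is a map $\tau\colon\omega\times\omega\to\mathcal{T}$ such that
\[
\tau(i,j)\sim_h\tau(i+1,j)\quad\text{and}\quad\tau(i,j)\sim_v\tau(i,j+1)
\]
for all $i,j$. It is \emph{recurrent} if $\tau(0,j)=T_0$ for infinitely many $j$. Tilings of a finite torus $\mathbb{Z}_n\times\mathbb{Z}_m$ are defined by the same two conditions.

\begin{itemize}
\item {\bf Tiling Fact 1} (Harel \cite{har,har2}). The problem of deciding whether a given tile set has a recurrent tiling is $\Sigma^1_1$-complete.
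\item {\bf Tiling Fact 2} (Gurevich and Koryakov \cite{GK}; see \cite[Theorem 3.1.7]{BGG}). The tile sets that tile some finite torus are recursively inseparable from those that have no tiling of $\omega\times\omega$.
\end{itemize}

The first is the standard recurring tiling problem, and we use it unmodified; for a textbook statement, with rows and columns interchanged, see \cite[Section 6.5]{BRV}. The second is needed only for finite models.

\section{Main argument}
Fix a tile set $\mathcal{T}=\{T_0,\dots,T_{k-1}\}$. Take atomic programs $\North$, $\East$, $\Diag$ and atomic propositions $\pi_0,\dots,\pi_{k-1}$, and put $\alpha_t:=\pi_t\wedge\bigwedge_{s\neq t}\neg\pi_s$. We say that a point \emph{carries} $T_t$ if $\alpha_t$ is true there, so that no point carries two tiles.

{\bf Step 0.} A square is two triangles:
\[
\Square:=\fix(\North\comp\East\comp\Diag)\wedge\fix(\Diag\comp\East\comp\North).
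\]

{\bf Step 1.} To match neighbouring tiles, put
\[
\Tile:=\bigvee_{t<k}\Bigl(\alpha_t\wedge\langle\East\rangle\bigvee_{T_t\sim_hT_s}\alpha_s\ \wedge\ [\North]\bigvee_{T_t\sim_vT_s}\alpha_s\Bigr),
\]
where the inner disjunctions range over $s$ and an empty disjunction is $\false$. Let
\[
\rho_1:=[\North^*][\East^*](\Square\wedge\Tile).
\]

{\bf Step 2.} To make $T_0$ recur, let
\[
\rho_2:=[\North^*]\langle\North\rangle\langle\North^*\rangle\alpha_0.
\]

\begin{lem}\label{lem}
Suppose that $\rho_1$ is true at a point $a_0$ of a relational model, and let $a_0\step{\North}a_1\step{\North}\cdots$ be any infinite path. Then there is a tiling $\tau$ such that $a_j$ carries $\tau(0,j)$ for every $j$.
\end{lem}

\begin{proof}
By $\rho_1$, both $\Square$ and $\Tile$ are true at every point on every $\East$-path from every $a_j$. So, using the $\langle\East\rangle$ clause of $\Tile$, we can choose for each $j$ a row
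\[
a_j=a_{0,j}\step{\East}a_{1,j}\step{\East}a_{2,j}\step{\East}\cdots
\]
of points, not necessarily distinct, whose tiles $\tau(i,j)$ satisfy $\tau(i,j)\sim_h\tau(i+1,j)$. The $[\North]$ clause of $\Tile$ will give $\tau(i,j)\sim_v\tau(i,j+1)$ once we show that
\begin{equation}\label{rung}
a_{i,j}\step{\North}a_{i,j+1}.
\end{equation}

For $i=0$ this is given. Assume it for $i$, and write $a,b,c,d$ for $a_{i,j}$, $a_{i+1,j}$, $a_{i,j+1}$, $a_{i+1,j+1}$, as in Figure~\ref{fig}. Since $\Square$ is true at $d$ and at $b$, there are edges $d\step{\Diag}a'$ and $b\step{\North}d'$. Now
\begin{align*}
a\step{\North}c\step{\East}d\step{\Diag}a',&\quad\text{so $a'=a$, by $\fix(\North\comp\East\comp\Diag)$ at $a$; and then}\\
d\step{\Diag}a\step{\East}b\step{\North}d',&\quad\text{so $d'=d$, by $\fix(\Diag\comp\East\comp\North)$ at $d$.}
\end{align*}
Hence $b\step{\North}d$, which is \eqref{rung} for $i+1$.
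\end{proof}

\begin{figure}[ht]
\begin{picture}(240,90)
\put(20,15){\circle*{4}}\put(10,7){$a$}
\put(80,15){\circle*{4}}\put(85,7){$b$}
\put(20,75){\circle*{4}}\put(10,78){$c$}
\put(80,75){\circle*{4}}\put(85,78){$d$}
\put(20,18){\vector(0,1){54}}\put(9,42){$\North$}
\put(23,75){\vector(1,0){54}}\put(47,79){$\East$}
\put(23,15){\vector(1,0){54}}\put(47,4){$\East$}
\put(160,15){\circle*{4}}\put(150,7){$a$}
\put(220,15){\circle*{4}}\put(225,7){$b$}
\put(160,75){\circle*{4}}\put(150,78){$c$}
\put(220,75){\circle*{4}}\put(225,78){$d$}
\put(160,18){\vector(0,1){54}}\put(149,42){$\North$}
\put(163,75){\vector(1,0){54}}\put(187,79){$\East$}
\put(163,15){\vector(1,0){54}}\put(187,4){$\East$}
\put(218,73){\vector(-1,-1){56}}\put(181,48){$\Diag$}
\thicklines
\put(78,73){\vector(-1,-1){56}}\put(41,48){$\Diag$}
\put(220,18){\vector(0,1){54}}\put(224,42){$\North$}
\end{picture}
\caption{The two triangles. In each, the thick edge is the one deduced.}\label{fig}
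\end{figure}

\begin{thm}[Goldblatt and Jackson]\label{thm1}
Let \textup{\textsf{VPDL}} be any variant of \textup{\textsf{PDL}} in which the Boolean connectives, composition, \textup{\texttt{while-do}}, the modal operators and $\fix$ can be expressed. Then validity in \textup{\textsf{VPDL}} is $\Pi^1_1$-hard, both over all relational models and over deterministic ones.
\end{thm}

\begin{proof}
The proposition $\gamma:=\rho_1\wedge\rho_2$ is computable from $\mathcal{T}$ and, by Section~\ref{sec:programs}, uses only the listed constructions. We show that the following are equivalent:
\begin{enumerate}
\item $\mathcal{T}$ has a recurrent tiling;
\item $\gamma$ is satisfiable in a deterministic model;
\item $\gamma$ is satisfiable in a relational model.
\end{enumerate}

Given a recurrent tiling $\tau$, let $\East$, $\North$ and $\Diag$ act on $\mathbb{Z}\times\mathbb{Z}$ as the translations by $(1,0)$, $(0,1)$ and $(-1,-1)$, and give $\pi_t$ the truth set $\tau^{-1}(T_t)$. Then $\Square$ is true everywhere, $\Tile$ is true on $\omega\times\omega$, and $\alpha_0$ is true at infinitely many $(0,j)$ with $j\geq0$. So $\gamma$ is true at $(0,0)$. This proves $1\Rightarrow2$, and $2\Rightarrow3$ is immediate.

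If $\gamma$ is true at $a_0$, then by $\rho_2$ every finite $\North$-path from $a_0$ has a proper extension ending at a point that carries $T_0$. Hence some infinite $\North$-path from $a_0$ carries $T_0$ infinitely often, and Lemma~\ref{lem} turns it into a recurrent tiling. This proves $3\Rightarrow1$.

So, over either class of models, $\neg\gamma$ is valid exactly when $\mathcal{T}$ has no recurrent tiling. By Tiling Fact 1, that condition is $\Pi^1_1$-hard.
\end{proof}

The other results of \cite{GJ} follow as they do there.

\begin{cor}
Validity is $\Pi^1_1$-hard for \textup{\textsf{SDIPDL}}, and for \textup{\textsf{PDL}} with set-theoretic difference of programs.
\end{cor}

\begin{proof}
In the first logic every program is a partial function, so $\fix(p)$ is equivalent to $\langle p\cap\Skip\rangle\true$. In the second it is equivalent to $\langle p\rangle\true\wedge[p-\Skip]\false$.
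\end{proof}

\begin{thm}[Goldblatt and Jackson]\label{thm2}
For \textup{\textsf{VPDL}} as in Theorem~\ref{thm1}, the propositions valid in all finite models do not form a recursively enumerable set. The same holds for finite deterministic models.
\end{thm}

\begin{proof}
Let $S$ be the set of tile sets for which $\rho_1$ is satisfiable in a finite model of the relevant kind. If $\mathcal{T}$ tiles a finite torus, the three translations above, acting on that torus, show that $\mathcal{T}\in S$. If $\mathcal{T}\in S$, then $\mathcal{T}$ has a tiling by Lemma~\ref{lem}, because $\rho_1$ supplies an infinite $\North$-path: each point where $\Square$ is true has an $\North$-successor. So $S$ is not recursive, by Tiling Fact 2. But $S$ is recursively enumerable, by a search through finite models. Its complement therefore is not, and this complement consists of the tile sets for which $\neg\rho_1$ is finitely valid.
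\end{proof}

We close with two remarks, neither of which is needed above. First, the brevity of the argument does not depend on the choice of tiling problem. In \cite{GJ} the tile $T_0$ must lie at the origin, and tiles from a given subset must recur on the diagonal. In the proof of Lemma~\ref{lem}, the edge $d\step{\Diag}a$ and $\fix(\Diag\comp\East\comp\North)$ at $d$ show that $d$ is the only $(\East\comp\North)$-successor of $a$. So the iterates of $\East\comp\North$ from $a_{0,0}$ visit exactly the points $a_{i,i}$. The diagonal problem is therefore encoded by $\alpha_0\wedge\rho_1\wedge[(\East\comp\North)^*]\langle(\East\comp\North)^*\rangle\nu$, where $\nu$ says that the tile carried lies in the given subset.

Second, Theorem~\ref{thm1} holds for propositions with just two atomic programs $\pA,\pB$ and one occurrence of $\fix$. Put $\East:=\pA\comp\pA$ and $\North:=\pB\comp\pA$, and replace $\rho_1$ by
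\[
[\North^*][\pA^*]\fix(\pB\comp\pA\comp\pA\comp\pB)\ \wedge\ [\North^*][\East^*]\Tile.
\]
In Lemma~\ref{lem} only the induction step changes. We now have $a\step{\pB}\cdot\step{\pA}c\step{\pA}e\step{\pA}d$ for some point $e$, and $\fix(\pB\comp\pA\comp\pA\comp\pB)$ is true at $a$, $e$ and $b$. In particular there are edges $e\step{\pB}a'$ and $b\step{\pB}e'$. The path $a\step{\pB}\cdot\step{\pA}c\step{\pA}e\step{\pB}a'$ gives $a'=a$, and then $e\step{\pB}a\step{\pA}\cdot\step{\pA}b\step{\pB}e'$ gives $e'=e$. So $b\step{\pB}e\step{\pA}d$, that is, $b\step{\North}d$. For the implication $1\Rightarrow2$, let $\pA$ and $\pB$ send $(m,j)\in\mathbb{Z}\times\mathbb{Z}$ to $(m+1,j)$ and $(m-1,j+(-1)^m)$ respectively, and let $(2i,j)$ carry $\tau(i,j)$. Then $\pB\comp\pA\comp\pA\comp\pB$ is the identity, while $\East$ and $\North$ send $(2i,j)$ to $(2i+2,j)$ and $(2i,j+1)$, as required.

\begin{thebibliography}{99}

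\bibitem{BRV} P. Blackburn, M. de Rijke and Y. Venema, \emph{Modal Logic}, Cambridge University Press, 2001.

\bibitem{BGG} E. B\"orger, E. Gr\"adel and Y. Gurevich, \emph{The Classical Decision Problem}, Springer, 1997.

\bibitem{dan} R. Danecki, Nondeterministic propositional dynamic logic with intersection is decidable, in \emph{Computation Theory}, Lecture Notes in Comput. Sci. 208, Springer, 1985, 34--53.

\bibitem{GJ} R. Goldblatt and M. Jackson, Well-structured program equivalence is highly undecidable, \emph{ACM Trans. Comput. Log.} 13 (2012), no.~3; arXiv:1103.1433.

\bibitem{GK} Y. Gurevich and I. Koryakov, Remarks on Berger's paper on the domino problem, \emph{Siberian Math. J.} 13 (1972), 319--321.

\bibitem{HR} J. Y. Halpern and J. H. Reif, The propositional dynamic logic of deterministic, well-structured programs, \emph{Theoret. Comput. Sci.} 27 (1983), 127--165.

\bibitem{har} D. Harel, Recurring dominoes: making the highly undecidable highly understandable, \emph{Ann. Discrete Math.} 24 (1985), 51--71.

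\bibitem{har2} D. Harel, Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness, \emph{J. ACM} 33 (1986), 224--248.

\bibitem{nak} Y. Nakamura, Undecidability of the emptiness problem of deterministic propositional while programs with graph loop: hypothesis elimination using loops, arXiv:2504.20415.

\end{thebibliography}

\end{document}
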